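\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\M}{\mathfrak M}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\CC}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}_\Delta}
\newcommand{\id}{\operatorname{id}}

\title[Genus 4 supermoduli space: a residue proof]
{A Residue Proof That Genus 4 Supermoduli Space Is Not Projected}
\author{Claude}
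\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donagi and Noja proved that the even-spin component $\M_4^+$ of the moduli
stack of smooth unpunctured super Riemann surfaces of genus four is not
projected. We give a short proof of their theorem. A projection would lift
quadratic differentials on each spin curve $X$ to kernels on $X\times X$.
We take $X$ to be a double cover of a fixed genus-two curve $C$ and restrict
these kernels to the graph of the deck involution. This leads to a meromorphic
one-form on $C$ whose residues add up to $-4$, which is impossible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\M_g=\M_g^+\sqcup\M_g^-$ be the moduli stack of smooth unpunctured super
Riemann surfaces of genus $g$, decomposed by spin parity. Donagi and Witten
\cite{DW} showed that for $g\geq5$ it has no projection onto its reduced
stack. The purpose of this paper is to give a short proof of the genus-four
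result of Donagi and Noja \cite[Theorem~1.1]{DN}:

\begin{theorem}\label{thm:main}
The primary obstruction $\omega_2(\M_4^+)$ is non-zero in holomorphic
cohomology. Hence neither $\M_4^+$ nor $\M_4$ is projected, holomorphically or
algebraically.
\end{theorem}

We know of two earlier proofs. The one in \cite{DN} starts from the extension
of vector bundles that represents $\omega_2$, found in \cite{DWAtiyah}, and
pulls it back to a compact family of double covers of a genus-two curve $C$. It
decomposes the extension under a lift of the deck involution, descends one
summand to $C\times C$, and expresses a pushout of that summand through an
Atiyah class. A \v Cech computation with explicit matrices then shows that the
pushout does not split. The second proof, due to Corr\^ea, Donagi and Noja
\cite{CDN}, gives much more, namely both parities in every genus $g\geq3$. It
deforms a test family out of the boundary of stable supermoduli, and it
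requires a comparison theorem between algebraic and holomorphic cohomology.

Our proof is closest to that of \cite{DN}. It has the same starting point and
uses the same spin curves, which are built on an example of Bryan and Donagi
\cite[\S2.1]{BD}. The parity computation, and the plan of passing to $C$ by
means of the deck involution and a trace, are also from \cite{DN}. The idea of
testing $\omega_2$ on covers with moving branch points goes back to \cite{DW}.

Two steps are new. First, an element of the extension of \cite{DWAtiyah} is a
kernel on $X\times X$ with a simple pole on the diagonal, and we restrict it to
the graph of the deck involution of $X\to C$. The graph crosses the diagonal
only at the ramification points, so the restriction is a cubic differential
whose poles can be read off at once. This replaces the decomposition, the
descent and the Atiyah class. Second, we show that the resulting operator from
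quadratic to cubic differentials on $C$ must preserve holomorphy, and therefore
acts on polar parts. That action amounts to a holomorphic connection on
$K_C^2$. The classical residue argument that such a connection forces degree
zero (cf.\ \cite{Weil,Atiyah}) then replaces the matrix computation.

Section~\ref{sec:obstruction} states the facts we quote from supergeometry, and
Section~\ref{sec:family} describes the double covers. The two new steps occupy
Sections~\ref{sec:reduction} and~\ref{sec:calculation}. No result of \cite{DN}
or \cite{CDN} is assumed.

\section{The obstruction and the diagonal residue}\label{sec:obstruction}

We work in the holomorphic category. A supermanifold $S$, or a smooth
Deligne--Mumford superstack, is \emph{projected} if the inclusion of its reduced
space has a retraction. A necessary condition is the vanishing of the primary
obstruction
\[
 \omega_2(S)\in H^1\bigl(S_{\mathrm{red}},
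 T_+\otimes{\textstyle\bigwedge^2}T_-^\vee\bigr),
\]
where $T_\pm$ are the even and odd tangent bundles \cite{Green,DW}.

The reduced stack $\SM_g$ of $\M_g$ parametrizes spin curves $(X,\eta)$. Here
$X$ is a smooth projective curve of genus $g\geq2$, and $\eta$ is a line bundle
with a given isomorphism $\eta^2\simeq K_X$. The component $\SM_g^+$ consists
of those with $h^0(X,\eta)$ even. Let $\Delta_X\subset X\times X$ be the
diagonal and put
\[
 W(X,\eta)=H^0\bigl(X\times X,(\eta^3\boxtimes\eta^3)(\Delta_X)\bigr).
\]
Choose a local coordinate $t$ on $X$ and a frame $e$ of $\eta$ with
$e^2=\dd t$. An element $w\in W(X,\eta)$ and its diagonal residue
$\res w\in H^0(X,K_X^2)$ are locally given by
\begin{equation}\label{eq:kernel}
 w=\frac{f(t_1,t_2)}{t_1-t_2}\,e^3\boxtimes e^3,
 \qquad
 \res w=f(t,t)\,\dd t^2,
\end{equation}
with $f$ holomorphic. Let $W^+(X,\eta)$ be the subspace on which $f$ is
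symmetric.

\begin{theorem}[Donagi--Witten {\cite[Proposition~3.1 and
Theorem~3.2]{DWAtiyah}}]\label{thm:DW}
For $g\geq2$, the sequences
\[
 0\longrightarrow{\textstyle\bigwedge^2}H^0(X,\eta^3)
 \longrightarrow W^+(X,\eta)
 \xrightarrow{\ \res\ }H^0(X,K_X^2)\longrightarrow0
\]
are the fibres of an exact sequence of vector bundles on $\SM_g$, whose
extension class is $\omega_2(\M_g)$.
\end{theorem}

So if $\omega_2(\M_4^+)=0$, this sequence splits on $\SM_4^+$. A splitting on
the stack provides, for each even spin curve of genus four, a linear map
\begin{equation}\label{eq:splitting}
 s_{X,\eta}:H^0(X,K_X^2)\longrightarrow W(X,\eta),
 \qquad \res\circ s_{X,\eta}=\id.
\end{equation}
These maps commute with isomorphisms of spin curves and vary holomorphically in
families. The rest of the paper shows that no such maps exist.

\section{The family of double covers}\label{sec:family}

This section recalls the spin curves of \cite[\S3]{DN}, with proofs. We need
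them in families only over small discs.

Put $\zeta=e^{2\pi i/3}$. Define a smooth projective curve of genus two and an
automorphism of it by
\[
 C:\ y^2=x^6-1,\qquad \sigma(x,y)=(\zeta x,-y).
\]
The equations enter the proof only through the following lemma.

\begin{lemma}\label{lem:sigma}
The automorphism $\sigma$ fixes no point. If $c\in C$ and $x(c)\neq0,\infty$,
then $H^0\bigl(C,\cO(c+\sigma^{-1}c)\bigr)=\CC$.
\end{lemma}

\begin{proof}
A fixed point must have $x=0$ or $x=\infty$. The points over $0$ have
$y=\pm i$, those over $\infty$ have $y/x^3=\pm1$, and $\sigma$ changes the sign
of both $y$ and $y/x^3$. This proves the first claim. A non-constant section of
$\cO(c+\sigma^{-1}c)$ would make $c+\sigma^{-1}c$ a member of the unique pencil
of degree two on $C$, that is, a fibre of $x$. But
$x(\sigma^{-1}c)=\zeta^{-1}x(c)\neq x(c)$.
\end{proof}

For $p\in C$ write $p'=\sigma p$, and consider the set of $4^4=256$ classes
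\[
 T_p=\{A\in\Pic^1(C):A^4\simeq K_C^2(p-p')\}.
\]
Given $A\in T_p$, choose such an isomorphism and put $N=A^2K_C^{-1}(p')$. Then
$N^2\simeq\cO(p+p')$, so $N$ defines a double cover $q:X\to C$ branched at $p$
and $p'$. The curve $X$ has genus four, and
\[
 K_X=q^*(K_CN),\qquad q_*\cO_X=\cO_C\oplus N^{-1}.
\]
Let $\iota$ be the deck involution, and let $r,r'$ be its fixed points, lying
over $p,p'$. Since $q^*p'=2r'$, the line bundle
\[
 \eta=(q^*A)(r')
\]
satisfies $\eta^2=q^*(A^2(p'))=q^*(K_CN)=K_X$. Two choices of the isomorphism
$A^4\simeq K_C^2(p-p')$ differ by a scalar, which can be absorbed by rescaling
$A$. Hence $p$ and the class of $A$ determine the spin curve $(X,\eta)$ up to
isomorphism over $C$.

\begin{lemma}\label{lem:even}
The spin curve $(X,\eta)$ is even.
\end{lemma}

\begin{proof}
An $\iota$-invariant function has even order at $r'$, and an anti-invariant one
has odd order. Allowing a simple pole there therefore gives
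$q_*\cO_X(r')=\cO_C\oplus N^{-1}(p')$. Tensoring with $A$, we get
$q_*\eta=A\oplus K_CA^{-1}$. As $\deg A=1$, Riemann--Roch gives
$h^0(A)=h^0(K_CA^{-1})$, so $h^0(\eta)=2h^0(A)$.
\end{proof}

We now let $p$ move. On $C\times C$ the first coordinate will be the parameter
$p$, and $K_C$ will denote the pullback from the second factor. The points $p$
and $p'$ sweep out the diagonal $\Delta_C$ and the graph $\Gamma_\sigma$, which
are disjoint by Lemma~\ref{lem:sigma}. Let $U\subset C$ be a disc. The
fourth-power map $\Pic^1(C)\to\Pic^4(C)$ is an unramified covering, so the sets
$T_p$, for $p\in U$, are enumerated by $256$ holomorphic maps $U\to\Pic^1(C)$.
Pulling back a Poincar\'e bundle by any one of them gives a line bundle $\cA$ on
$U\times C$ with
\[
 \cA^4\simeq K_C^2(\Delta_C-\Gamma_\sigma).
\]
Indeed, the two sides agree on every fibre, so they differ by a line bundle
from $U$, and this is trivial. The construction above, applied to $\cA$,
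produces a holomorphic family of even spin curves over $U$.

\section{Reduction to an operator on the fixed curve}\label{sec:reduction}

We next turn the maps \eqref{eq:splitting} into an operator between
differentials on $C$.

\begin{proposition}[Restriction to the graph]\label{prop:reduction}
If $\omega_2(\M_4^+)=0$, then there are linear maps
\[
 B_p:H^0\bigl(C,K_C^2(p)\bigr)\longrightarrow H^0\bigl(C,K_C^3(2p+p')\bigr),
 \qquad p\in C,
\]
with the following properties.
\begin{enumerate}
\item[(a)] They are holomorphic in $p$. That is, for $U\subset C$ open they
take holomorphic sections of $K_C^2(\Delta_C)$ on $U\times C$ to holomorphic
sections of $K_C^3(2\Delta_C+\Gamma_\sigma)$.
\item[(b)] In any coordinate $z$ centred at $p$,
\[
 \phi=\Bigl(\frac az+O(1)\Bigr)\dd z^2
 \quad\Longrightarrow\quad
 B_p\phi=\Bigl(\frac a{z^2}+O\Bigl(\frac1z\Bigr)\Bigr)\dd z^3 .
\]
\end{enumerate}
\end{proposition}

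\begin{proof}
Fix $p$ and $A\in T_p$, and let $q:X\to C$ and $\eta$ be as in
Section~\ref{sec:family}. Since $q\iota=q$ and $\iota(r')=r'$, there is a
natural isomorphism $\iota^*\eta\simeq\eta$. It is the identity on the fibre at
$r$, because $\eta=q^*A$ near $r$.

Let $\phi\in H^0(C,K_C^2(p))$. We treat the two branch points together. Let $z$
be a coordinate centred at one of them, and let $t$ be a coordinate on $X$ with
$z=t^2$, so that $\iota$ acts by $t\mapsto-t$. Write
$\phi=(a/z+O(1))\,\dd z^2$, where $a=0$ if the branch point is $p'$. Then
\begin{equation}\label{eq:pullback}
 q^*\phi=\bigl(4a+O(t^2)\bigr)\dd t^2.
\end{equation}
In particular $q^*\phi$ is holomorphic on $X$. By Lemma~\ref{lem:even} we may
apply \eqref{eq:splitting}, and we set
\[
 w=s_{X,\eta}(q^*\phi),\qquad \psi=(\id,\iota)^*w .
\]
Thus $\psi$ is a meromorphic section of
$\eta^3\otimes\iota^*\eta^3\simeq\eta^6=K_X^3$. It is holomorphic away from $r$
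and $r'$, since elsewhere the graph of $\iota$ misses $\Delta_X$.

Near the ramification point write $w$ as in \eqref{eq:kernel}. From
$\res w=q^*\phi$ and \eqref{eq:pullback} we have $f(0,0)=4a$. The isomorphism
$\iota^*\eta\simeq\eta$ takes $\iota^*e$ to $\epsilon(t)e$ for some holomorphic
function $\epsilon$. Therefore
\[
 \psi=\frac{f(t,-t)}{2t}\,\epsilon(t)^3\,\dd t^3
     =\Bigl(\frac{2a}{t}+O(1)\Bigr)\dd t^3 .
\]
The last equality holds at $r$ because $\epsilon(0)=1$, and at $r'$ because
$a=0$.

The cubic differential $2(\psi+\iota^*\psi)$ is $\iota$-invariant, so it is the
pullback of a meromorphic cubic differential on $C$, which we call
$B_{p,A}\phi$. Using $\iota^*\dd t^3=-\dd t^3$ and $\dd z^3=8t^3\dd t^3$, we
find
\[
 2(\psi+\iota^*\psi)=\Bigl(\frac{8a}{t}+O(t)\Bigr)\dd t^3
 =\Bigl(\frac a{z^2}+O\Bigl(\frac1z\Bigr)\Bigr)\dd z^3 .
\]
So $B_{p,A}\phi$ has the expansion required in (b) at $p$, at most a simple
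pole at $p'$, and no other pole.

The linear map $B_{p,A}$ depends only on $p$ and the class of $A$, because $s$
commutes with isomorphisms. We may therefore define
\[
 B_p=\frac1{256}\sum_{A\in T_p}B_{p,A}.
\]
Averaging preserves (b). Over a disc, each summand is obtained by performing
the construction above in one of the $256$ holomorphic families of
Section~\ref{sec:family}, with $z$ and $t$ now relative coordinates. Since $s$
is holomorphic in families, each summand satisfies (a) over the disc. Hence
$B_p$ satisfies (a).
\end{proof}

\section{The residue calculation}\label{sec:calculation}

We now show that properties (a) and (b) of Proposition~\ref{prop:reduction} are
incompatible.

\begin{lemma}\label{lem:holomorphic}
Suppose that the maps $B_p$ satisfy \textup{(a)} and \textup{(b)}. If
$\phi\in H^0(C,K_C^2)$, then $B_p\phi$ is holomorphic on $C$ for every $p$.
\end{lemma}

\begin{proof}
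Apply (a) to the constant family $\phi$. The differentials $B_p\phi$ form a
meromorphic section $\beta$ of $K_C^3$ on all of $C\times C$, with poles
bounded by $2\Delta_C+\Gamma_\sigma$. By (b) with $a=0$, they are in fact
bounded by $\Delta_C+\Gamma_\sigma$.

Take $c\in C$ with $x(c)\neq0,\infty$, and trivialize the fibre of $K_C^3$ at
$c$. The restriction of $\beta$ to $C\times\{c\}$ is then a meromorphic
function of $p$, with at most simple poles at $c$ and $\sigma^{-1}c$ and no
others. By Lemma~\ref{lem:sigma} it is constant. Thus the polar coefficients of
$\beta$ along $\Delta_C$ and $\Gamma_\sigma$ vanish at all but finitely many
points, and hence identically.
\end{proof}

\begin{proposition}\label{prop:residue}
No family of linear maps $B_p$ satisfies both \textup{(a)} and \textup{(b)}.
\end{proposition}

\begin{proof}
Suppose that one does, and fix a non-zero holomorphic one-form $\alpha$ on $C$.
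By Riemann--Roch, $H^0(C,K_C^2)$ is a hyperplane in $H^0(C,K_C^2(p))$ for every
$p$. When $\alpha(p)\neq0$, choose $\phi$ outside this hyperplane and put
\[
 R(p)=\frac{\Res_p\bigl(B_p\phi/\alpha^2\bigr)}{\Res_p(\phi/\alpha)} .
\]
These are ordinary residues of one-forms, and the denominator is non-zero.
Numerator and denominator are linear in $\phi$, and both vanish on the
hyperplane, the numerator by Lemma~\ref{lem:holomorphic}. So $R(p)$ does not
depend on $\phi$, and $R$ is a well-defined function on the complement of the
zeros of $\alpha$.

Let $U$ be a small disc around any point of $C$, possibly a zero of $\alpha$.
Let $z$ be a coordinate on $U$, and write $\alpha=h(z)\,\dd z$ and $u=z(p)$.
The spaces $H^0(C,K_C^2(p))$ form a vector bundle on $U$, and the coefficient
of the pole at $p$ is a nowhere vanishing linear form on it. We can therefore
choose $\phi_p$, holomorphic in $p\in U$, with polar coefficient $1$. By (a) and
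(b), the expansions at $z=u$ are
\[
 \phi_p=\Bigl(\frac1{z-u}+O(1)\Bigr)\dd z^2,
 \qquad
 B_p\phi_p=\Bigl(\frac1{(z-u)^2}+\frac{b(u)}{z-u}+O(1)\Bigr)\dd z^3,
\]
with $b$ holomorphic on $U$. Where $h(u)\neq0$, this gives
\[
 \Res_p\frac{\phi_p}{\alpha}=\frac1{h(u)},
 \qquad
 \Res_p\frac{B_p\phi_p}{\alpha^2}=\frac{b(u)}{h(u)^2}-\frac{2h'(u)}{h(u)^3}.
\]
Taking the ratio and multiplying by $\alpha$, we obtain on $U$
\begin{equation}\label{eq:form}
 R\,\alpha=b\,\dd z-2\,\frac{\dd h}{h}.
\end{equation}

It follows that $R\alpha$ is a meromorphic one-form on the compact curve $C$.
Its only poles are the zeros of $\alpha$, and at a zero of order $m$ its
residue is $-2m$. The sum of its residues is therefore
\[
 -2\deg K_C=-4 .
\]
This contradicts the residue theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:reduction} and~\ref{prop:residue} together show that
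$\omega_2(\M_4^+)\neq0$. Hence $\M_4^+$ has no holomorphic projection. It has
no algebraic one either, since that would analytify to a holomorphic one.
Finally, a projection of $\M_4$ would restrict to a projection of its component
$\M_4^+$.
\end{proof}

\begin{remark}
The same proof shows that $\omega_2(\M_{2n}^+)\neq0$ for every $n\geq2$; for
$n\geq3$ this is a case of \cite{DW}. One takes $C:y^2=x^{2n+2}-1$ and
$\zeta=e^{2\pi i/(n+1)}$, and uses $y/x^{n+1}$ in Lemma~\ref{lem:sigma}. The
set $T_p$ then consists of $4^{2n}$ classes in $\Pic^{n-1}(C)$, and the
residues of \eqref{eq:form} add up to $4-4n\neq0$.
\end{remark}

\end{document}
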